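\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{\mathcal{P}}

\title[Periodicity in symplectic billiards]{Periodicity in symplectic billiards on two polygons: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the periodicity criterion of Albers--Lander--Westermann for symplectic billiards on two possibly non-convex polygons. The theory of tiles and their return maps is replaced by one fact: an orbit of an increasing affine map of the line which is bounded in both time directions is a fixed point. We obtain all three parts of the criterion and halve the period bound for two tables. Moreover, we prove in a few lines their theorem that some pair of convex polygons has no periodic orbit. A square and an irrational rectangle form such a pair.
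\end{abstract}

\maketitle

\section{Introduction}

In this article we simplify the proofs of two theorems of Albers--Lander--Westermann \cite{ALW}: their main result, the periodicity criterion, and the existence of a pair of convex polygons without periodic orbits. Symplectic billiards is due to Albers--Tabachnikov \cite{AT}, who found that all orbits in affine-regular polygons and in trapezoids are periodic. Further polygons with this property were discovered by Albers--Banhatti--Sadlo--Schwartz--Tabachnikov \cite{ABSST}, and the criterion of \cite{ALW} gives a common explanation for such examples. For more recent work see \cite{DL} on the related game on tilings and \cite{ACT} on the connection with Minkowski billiards.

A trajectory $(x_k)$ alternates between two polygons $P_-$ and $P_+$ in such a way that the chord $x_{k-1}x_{k+1}$ is parallel to the edge containing $x_k$. The sequence of these edges is the symbolic trajectory. The set $C$ of critical points consists of the vertices and of the points that are an even number of steps away from a vertex along some trajectory. Section \ref{sec:map} contains the definitions and the elementary properties we need. In Section \ref{sec:criterion} we prove the criterion:

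\begin{theorem}[cf.~Theorem \ref{thm:criterion}]
If $C$ is closed, then almost all orbits are periodic. If $C$ accumulates only at vertices, then all orbits are periodic. If $C$ is finite, then no period exceeds $2|C\cap P_-||C\cap P_+|$.
\end{theorem}

This is \cite[Theorem 3.4]{ALW}, where the constant is $4$ instead of $2$. The proof there works with tiles, i.e.~the classes of phase points sharing a symbolic trajectory. It uses an invariant area form and the facts that tiles are rectangles, that they are the arc-wise connected components of the phase space, and that a tile of positive area returns onto itself by a map of order $1$, $2$ or $4$. The central statements are taken from \cite[Lemmas 2.1 and 2.3]{ABSST}.

We need no structure theory of tiles. Instead we show by a one-dimensional argument that \emph{any} orbit with a periodic symbolic trajectory is periodic, see Lemma \ref{lem:periodic}. The corresponding statement for Euclidean billiards in polygons is well known, see Galperin--Kr\"uger--Troubetzkoy \cite{GKT}. For finite $C$ the theorem now follows from the pigeonhole principle, and area plays no role. For infinite $C$ we keep the idea of \cite{ABSST,ALW} that area forces recurrence, but we only need two images of one rectangle to intersect.

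In Section \ref{sec:rectangle} we turn to the opposite behavior:

\begin{theorem}[cf.~Theorem \ref{thm:rectangle}]
Take a square and a rectangle whose edges are parallel to the diagonals of the square. If the side ratio of the rectangle is irrational, then this pair has no periodic orbit.
\end{theorem}

This proves \cite[Theorem 1.4]{ALW}. The original proof uses another pair, the necktie. It constructs a section met by all orbits and identifies the return map, which has infinitely many branches, with the dyadic odometer. For our pair the trajectory in the rectangle is just a Euclidean billiard trajectory of slope $\pm1$.

No result from the literature is used in the proofs below. We do not revisit the results of \cite{ALW} on unbounded periods, isolated orbits and smooth tables.

\section{The symplectic billiard map and symbolic trajectories}\label{sec:map}

The setting is that of \cite[Section 2]{ALW}. A polygon is a simple closed piecewise linear curve in $\R^2$, oriented so that its interior lies to the left. Edges are open, i.e.~they contain no vertices. A \emph{chord} is a non-empty open segment $xz$ in the interior with both ends on the polygon. We fix two polygons $P_-$ and $P_+$, regarded as disjoint, and set
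$$
X:=(P_-\times P_+)\sqcup(P_+\times P_-).
$$

\begin{definition}
Let $\P_{\max}$ be the set of $(x,y)\in X$ such that $y$ lies on an edge and the polygon containing $x$ has exactly one chord $xz$ parallel to this edge. The symplectic billiard map is $\phi:\P_{\max}\to X$, $\phi(x,y):=(y,z)$. We write $\P'\subset X$ for the set of pairs of points on non-parallel edges.
\end{definition}

A chord is transverse to any edge on which it ends. Conversely, a line through a point $x$ of an edge and transverse to this edge enters the interior on exactly one side of $x$, so it contains exactly one chord ending at $x$. Thus a pair of non-vertices lies in $\P_{\max}$ if and only if it lies in $\P'$. Moreover, if $\phi(x,y)=(y,z)$ and $z$ is not a vertex, then $(y,z)\in\P'$ and $\phi(z,y)=(y,x)$. We can therefore iterate in both directions until we meet a vertex.

\begin{definition}
The trajectory of $(x_0,x_1)\in\P'$ is the sequence $(x_k)$ in which $x_{k-1}x_{k+1}$ is a chord parallel to the edge $e_k$ containing $x_k$. In either direction it ends if and when it reaches a vertex. The phase space $\P\subset\P'$ consists of the pairs whose trajectory contains no vertex. For these we call $(e_k)_{k\in\Z}$ the symbolic trajectory.
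\end{definition}

On $\P$ the map $\phi$ is the bijection which shifts the index by one. Orbits are always understood to be orbits in $\P$. Billiards on a single table $P$ is obtained by taking two copies of $P$ and forgetting on which copy a point lies. This does not increase periods.

\begin{lemma}\label{lem:stable}
If the $k$-th point of the trajectory of $(x_0,x_1)\in\P'$ lies on the edge $e_k$, then the same holds for all pairs sufficiently close to $(x_0,x_1)$.
\end{lemma}

\begin{proof}
A chord joining two edges is transverse to both and has positive distance from the rest of the polygon. Hence every nearby parallel line contains a chord joining the same two edges at nearby points. Now use induction on $|k|$.
\end{proof}

Let $v_k$ be the initial vertex and $t_k$ the unit tangent vector of the oriented edge $e_k$. We write
$$
x_k=v_k+s_kt_k,\qquad d_k:=\det(t_k,t_{k+1}).
$$
The coordinates $s_k$ are bounded and $0<|d_k|\le1$. The next lemma is the reflection rule in these coordinates, compare \cite[Lemma 2.1]{AT}, \cite[Lemma 2.1]{ABSST} and \cite[Section 2]{ALW}.

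\begin{lemma}\label{lem:recursion}
Along an orbit all $d_k$ have the same sign, and
\begin{equation}\label{eq:recursion}
d_{k-1}s_{k-1}+d_ks_{k+1}=\det(t_k,v_{k-1}-v_{k+1}).
\end{equation}
In particular, $s_{k+1}$ is a decreasing affine function of $s_{k-1}$, and this function depends only on $e_{k-1},e_k,e_{k+1}$.
\end{lemma}

\begin{proof}
We have $x_{k+1}-x_{k-1}=rt_k$ for some $r\neq0$. Applying $\det(t_k,\cdot)$ gives \eqref{eq:recursion}. The vector $rt_k$ points inwards at $x_{k-1}$ and $-rt_k$ points inwards at $x_{k+1}$. As the interior lies to the left, this says $rd_{k-1}>0$ and $rd_k>0$.
\end{proof}

\subsection*{Critical points}

\begin{definition}
A point of $P_-\sqcup P_+$ is critical if it is a vertex or if it is the point $x_j$ of a trajectory containing a vertex $x_k$ with $k-j$ even. We denote by $C$ the set of critical points and by $C^\#$ the set of $(x,y)\in X$ with $x\in C$ or $y\in C$.
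\end{definition}

\begin{remark}
This is the same set $C$ as in \cite{ALW}. After shifting and possibly reversing the index, a critical non-vertex is a point $x_0$ followed by a vertex $x_{2m}$. The formal definition in \cite{ALW} asks in addition that $(x_{-1},x_0)\in\P_{\max}$. This can fail only if $x_{-1}$ is a vertex, which for given $x_0$ happens for finitely many $x_1$. We avoid these by moving $x_1$ slightly. By Lemma \ref{lem:stable} the edges $e_1,e_3,\dots,e_{2m-1}$ stay the same, and hence so do the points $x_0,x_2,\dots,x_{2m}$.
\end{remark}

The \emph{filled set of vertices} $F$ consists of the vertices and all points joined to a vertex by a finite chain of chords, each parallel to an edge of the other polygon. By definition $C\subset F$. Only finitely many such chords end at any given point, so $F$ is countable and $C^\#$ is a null set. If the trajectory of $(x_0,x_1)$ contains a vertex $x_k$, then $x_0$ or $x_1$ is critical, according to the parity of $k$. Since vertices are critical, we get
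\begin{equation}\label{eq:grid}
\P_{\max}\setminus C^\#=\P'\setminus C^\#\subset\P.
\end{equation}
As in \cite{ALW}, the hypotheses on $C$ will be used through rectangles that avoid $C^\#$.

\begin{lemma}\label{lem:rectangle}
Let $R=I\times J\subset\P'$, where $I$ and $J$ are open segments of edges and contain no critical points. Then $R\subset\P$, and all points of $\overline R\cap\P$ have the same symbolic trajectory.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{eq:grid}. The set $\overline R\cap\P$ lies between the connected set $R$ and its closure, so it is connected. By Lemma \ref{lem:stable} each $e_k$ is locally constant on it.
\end{proof}

\section{The periodicity criterion}\label{sec:criterion}

We begin with the lemma that replaces the theory of tiles. The multiplier $\lambda$ in its proof also appears in \cite[Section 2.3]{ABSST}, where it describes the stability of an orbit already known to be periodic.

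\begin{lemma}\label{lem:periodic}
Let $(x_0,x_1)\in\P$ and let $n$ be a positive multiple of $4$. If $e_{k+n}=e_k$ for all $k\in\Z$, then $x_{k+n}=x_k$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Fix $k$ and set $a_m:=s_{k+mn}$ for $m\in\Z$. By Lemma \ref{lem:recursion} we pass from $a_m$ to $a_{m+1}$ by $n/2$ decreasing affine maps, which do not depend on $m$. As $n/2$ is even, $a_{m+1}=\lambda a_m+\mu$ with $\lambda>0$. Hence $a_{m+1}-a_m=\lambda^m(a_1-a_0)$, and for every $L\ge1$
$$
a_L-a_{-L}=(a_1-a_0)\sum_{m=-L}^{L-1}\lambda^m .
$$
The left hand side is bounded, while the sum is at least $L$. Therefore $a_1=a_0$.
\end{proof}

\begin{theorem}[Periodicity criterion]\label{thm:criterion}
Let $P_-$ and $P_+$ be arbitrary polygons.
\begin{enumerate}\itemsep=1ex
\item[(I)] If all limit points of $C$ are vertices, then all orbits in $\P$ are periodic.
\item[(II)] If $C$ is closed, then all points of $\P\setminus C^\#$, and hence almost all points of $\P_{\max}$, are periodic.
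\item[(III)] If $C$ is finite, then all orbits in $\P$ are periodic, with period at most
$$
2|C\cap P_-||C\cap P_+|.
$$
For a single table with $c$ critical points the period is at most $2(c^2-c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (III). The set $C$ cuts $P_\pm$ into $|C\cap P_\pm|$ open segments. Call a product $I\times J\subset X$ of two non-parallel such segments a \emph{cell}, and give it the sign of the determinant of their tangent vectors. Let $M$ be the number of cells in $P_-\times P_+$. Then $M\le|C\cap P_-||C\cap P_+|$. For two copies of a single table $M\le c^2-c$, since each segment is parallel to its copy. We show that every orbit has period at most $2M$.

By Lemma \ref{lem:recursion} each point of a given orbit lies in the closure of a cell with the sign of $d_0$. There are exactly $M$ cells of this sign, because $I\times J$ and $J\times I$ have opposite signs. So one of the two components of $X$ contains $q\le M/2$ of them. The orbit alternates between the components, and we may assume that $(x_0,x_1)$ lies in this one. Then two of the $q+1$ points $(x_{4j},x_{4j+1})$, $0\le j\le q$, lie in the closure of the same cell. By Lemma \ref{lem:rectangle} they have the same symbolic trajectory. Thus Lemma \ref{lem:periodic} applies with some $n\le4q\le2M$.

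\medskip

In (I) and (II) we are given $(x_0,x_1)\in\P$ such that neither $x_0$ nor $x_1$ is a limit point of $C$. Choose open segments $I_0\subset e_0$ and $I_1\subset e_1$ which end at $x_0$ resp.~$x_1$ and contain no critical points. By Lemma \ref{lem:rectangle} all points of $R:=I_0\times I_1$ share the symbolic trajectory $(e_k)$ of $(x_0,x_1)$. By \eqref{eq:recursion} we thus have $\phi^k(R)=I_k\times I_{k+1}$ for segments $I_k\subset e_k$ whose lengths satisfy $|d_{k-1}|\ell_{k-1}=|d_k|\ell_{k+1}$. Multiplying by $\ell_k$ we see that $|d_k|\ell_k\ell_{k+1}$ does not depend on $k$, so
$$
\ell_k\ell_{k+1}\ge|d_0|\ell_0\ell_1>0 .
$$
Since $X$ has finite area, two rectangles $\phi^{4i}(R)$ and $\phi^{4j}(R)$ with $i<j$ have a common point. Its symbolic trajectory equals both $(e_{k+4i})_{k\in\Z}$ and $(e_{k+4j})_{k\in\Z}$. Thus Lemma \ref{lem:periodic} applies to $(x_0,x_1)$ with $n=4(j-i)$.

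The statement about $\P_{\max}$ follows from \eqref{eq:grid}, as $C^\#$ is a null set.
\end{proof}

Because $C\subset F$, we also recover \cite[Theorem 3.1]{ALW}, again with half the bound.

\begin{corollary}\label{cor:F}
If $F$ is finite, then all orbits in $\P$ are periodic, with period at most $2|F\cap P_-||F\cap P_+|$.
\end{corollary}

\begin{remark}
For two copies of a triangle only the vertices are critical. Every symbolic trajectory has period $6$, and $x_{k+6}$ is the reflection of $x_k$ in the midpoint of $e_k$. So almost every orbit has period $12=2(3^2-3)$. Hence the single table bound is attained, and divisibility by $4$ is needed in Lemma \ref{lem:periodic}.
\end{remark}

\section{A square and an irrational rectangle have no periodic orbits}\label{sec:rectangle}

In this section $P_-$ is the square with vertices $(\pm1,0)$, $(0,\pm1)$ and $P_+$ is the boundary of the rectangle $[0,a]\times[0,1]$, $a>0$, see Figure \ref{fig:rectangle}. No edge of $P_-$ is parallel to an edge of $P_+$, so $\P$ has full measure in $X$ by \eqref{eq:grid}.

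\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
\draw[blue,thick] (.6,-.4) node[below right]{$x_2$}
  -- (-.6,-.4) node[below left]{$x_0=x_4$}
  -- (-.6,.4) node[above left]{$x_6$}
  -- (.6,.4) node[above right]{$x_8$};
\begin{scope}[shift={(1.9,-.8)},scale=1.6]
\draw (0,0) rectangle (1.414,1);
\draw[red,thick] (.2,0) node[below]{$x_1$}
  -- (1.2,1) node[above]{$x_3$}
  -- (1.414,.786) node[right]{$x_5$}
  -- (.628,0) node[below]{$x_7$}
  -- (0,.628) node[left]{$x_9$};
\end{scope}
\end{tikzpicture}
\caption{The square forces the slopes of the chords in the rectangle to alternate.}
\label{fig:rectangle}
\end{figure}

\begin{theorem}\label{thm:rectangle}
If $a$ is irrational, then the symplectic billiard map of the pair of convex polygons $(P_-,P_+)$ has no periodic orbit.
\end{theorem}

\begin{proof}
Consider any orbit. Its chords in the square are horizontal or vertical. The two ends of such a chord are mirror images in a coordinate axis, so one lies on an edge of slope $+1$ and the other on an edge of slope $-1$. Hence the successive chords in the rectangle have slopes $+1$ and $-1$ alternately.

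Let a point run through these chords with velocity $(\pm1,\pm1)$. At each edge of the rectangle the normal component of the velocity changes sign. Since the slope changes sign too, the tangential component is preserved. Thus the two coordinates of the point run back and forth through $[0,a]$ resp.~$[0,1]$ at unit speed, with least periods $2a$ resp.~$2$. A periodic orbit would give a positive element of $2a\Z\cap2\Z$, and then $a$ would be rational.
\end{proof}

\begin{remark}
If $a=p/q$ is rational, then $F\cap P_-$ consists of the four vertices and $F\cap P_+\subset\frac1q\Z^2$, so Corollary \ref{cor:F} applies. In this one-parameter family, therefore, the pairs with only periodic orbits and the pairs with no periodic orbit are both dense.
\end{remark}

\begin{remark}
The second half of the proof is the classical description of Euclidean billiards in a rectangle. The introduction of \cite{ALW} notes a link to Euclidean billiards when one table is a round disk. Here the square provides such a link for one pair of directions. Products of a box with a symmetric region are also familiar in symplectic geometry, where they give toric domains, see Ramos--Sepe \cite{RS}. Theorem \ref{thm:rectangle} does not recover the odometer dynamics of the necktie, and it does not answer the question of \cite{ALW} whether a single table can be free of periodic orbits.
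\end{remark}

\end{document}
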